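\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\DeclareMathOperator{\dimaff}{dim_{\mathsf{aff}}}
\DeclareMathOperator{\udim}{\overline{dim}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cW}{\mathcal{W}}

\title[A short proof of the dimension gap]{A short proof of the dimension gap for self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of I.D. Morris and \c{C}. Sert states that if an invertible affine iterated function system on $\R^d$ has irreducible linear parts, has affinity dimension less than $d$, and is not conjugate to a system of similitudes, then the dimensions of its self-affine measures are bounded away from the affinity dimension, locally uniformly in the linear parts. In this article we give a short proof of the full theorem. We do not use Benoist's non-arithmeticity theorem, the structure theory of reductive groups, or the classification of matrix equilibrium states. Their place is taken by a concavity argument, an estimate of Hellinger affinities, and a lemma on exponential sums in one real variable.
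\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq2$ and let $T_ix=A_ix+u_i$, for $i=1,\ldots,N$, be invertible affine maps of $\R^d$ which contract a common norm. Each probability vector $p=(p_1,\ldots,p_N)$ determines exactly one Borel probability measure $m$ with $m=\sum_ip_i(T_i)_*m$, called a \emph{self-affine measure}. Probability vectors are allowed to have zero entries throughout. We measure the size of $m$ by its upper packing dimension
\[\udim m:=\esssup_{x\sim m}\ \limsup_{r\to0}\frac{\log m(B_r(x))}{\log r}.\]
This is an upper bound for the Hausdorff dimension of $m$. The two in fact agree, since $m$ is exact-dimensional \cite{Fe23}.

Write $\sigma_1(A)\geq\cdots\geq\sigma_d(A)$ for the singular values of $A\in\GL_d(\R)$. Falconer's \emph{singular value function} \cite{Fa88} is given for $0<s\leq d$ by
\[\varphi^s(A):=\sigma_1(A)\cdots\sigma_{k-1}(A)\,\sigma_k(A)^{s-k+1},\qquad k:=\lceil s\rceil,\]
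with $\varphi^0:=1$ and $\varphi^s(A):=|\det A|^{s/d}$ for $s>d$. For $\sA=(A_1,\ldots,A_N)$ as above, the pressure
\[P(\sA;s):=\lim_{n\to\infty}\frac1n\log\sum_{i_1,\ldots,i_n=1}^N\varphi^s(A_{i_1}\cdots A_{i_n})\]
is continuous and strictly decreasing in $s$. Its unique zero is the \emph{affinity dimension} $\dimaff\sA$.

For similitudes satisfying the open set condition, J.E. Hutchinson \cite{Hu81} constructed a self-affine measure whose dimension equals $\dimaff\sA$. Whether this can happen for other irreducible systems was studied in the plane in \cite{MoSh19} and raised in general in \cite[\S5]{Mo18b}. The question was answered by Morris and Sert \cite[Theorem 4]{MoSe23}, and our purpose is to give a simpler proof of their result:

\begin{theorem}[Morris--Sert]\label{th:main}
Let $\mathcal{U}$ be the set of all $\sA=(A_1,\ldots,A_N)\in\GL_d(\R)^N$ such that:
\begin{enumerate}[(i)]
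\item the maps $A_i$ are contractions for a common norm on $\R^d$;
\item $0<\dimaff\sA<d$;
\item $\sA$ is irreducible, meaning that no subspace other than $\{0\}$ and $\R^d$ is preserved by every $A_i$;
\item no inner product on $\R^d$ makes every $A_i$ a similitude.
\end{enumerate}
Then $\mathcal{U}$ is open, and for every compact $\mathsf{K}\subset\mathcal{U}$ there is $\kappa>0$ such that
\[\udim m\leq\dimaff\sA-\kappa\]
whenever $\sA\in\mathsf{K}$ and $m$ is a self-affine measure with linear parts $\sA$, whatever the translations and the probability vector.
\end{theorem}

Taking $\mathsf{K}$ to be a point gives their converse to Hutchinson's theorem: an irreducible system with a self-affine measure of dimension $\dimaff\sA\in(0,d)$ consists of similitudes for some inner product.

The substance of Theorem \ref{th:main} is that a Bernoulli measure cannot be an equilibrium state of the singular value function. The proof in \cite{MoSe23}, which is the only one known to us, obtains a Gibbs inequality from theorems of Bochi--Morris \cite{BoMo18} and Feng \cite{Fe11}, deduces that a weighted product of spectral radii is multiplicative, and then applies highest weight theory and Benoist's non-arithmeticity theorem \cite{Be97,Be00}. This shows that the matrices act conformally on certain subspaces of exterior powers. Two further arguments, involving determinant identities, comparisons of pressures and the centre of the Zariski closure, carry the conclusion back to $\R^d$. Benoist's theorem has other proofs, by Quint \cite{Qu05}, Benoist--Quint \cite[Chapter 7]{BeQu16} and recently Oh--Sarkar \cite{OhSa26}, but using one of them would leave the rest of this argument unchanged.

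Let us outline how we proceed, given a Bernoulli equilibrium state.
\begin{enumerate}[(a)]
\item The sequence $k\mapsto\log\|A^{\wedge k}\|$ is concave. This lets us replace the potential by a smaller one, with the same Bernoulli equilibrium state, which involves only the determinant and those exterior powers at which the Lyapunov spectrum has a gap. If there is no gap we use the determinant and the norm on $\R^d$. After this step there is no need to transfer conformality between representations.
\item We prove the Gibbs inequality directly, by comparing the Bernoulli weights with weights built from the matrices. No other invariant measure is constructed, and no uniqueness theorem is needed. If there is no gap then the theorem follows at once.
\item If there is a gap then a typical matrix product is proximal in the relevant exterior powers. Along its powers, the Gibbs inequality gives an identity $\prod_k|f_k(n)|^{\beta_k}=1$ between exponential sums. We continue this identity from $+\infty$ to $-\infty$, where the positivity of the exponents $\beta_k$ forces every $f_k$ to be constant. This produces an invariant subspace of $\R^d$.
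\end{enumerate}
Benoist's theorem allows exponents of either sign, and it is the positivity in (c) which makes an elementary substitute possible. Beyond standard facts, such as the subadditive ergodic theorem and the basic properties of Zariski closures, we quote two results: Chevalley's theorem on tensor products and, solely for uniformity in $\sA$, the continuity of the pressure. Both are also needed in \cite{MoSe23}.

Several of the ideas used here are due to others. The route from a Gibbs inequality to the multiplicativity of spectral radii is that of \cite{Mo18a,Mo18b,MoSe23}; for a single representation such multiplicativity was analysed by Protasov and Voynov \cite{PrVo17}. The semi-continuity argument of \S\ref{se:reduction} follows \cite{MoSe23}, and step (a) refines the comparison with a determinant potential made there. Transitivity classes and the proof of Lemma \ref{le:qm} come from \cite{BoMo18}. The normalised series in Lemma \ref{le:psi} is a device in the tradition of Patterson \cite{Pa76}, a version of which for quadratic forms appears in \cite[\S3]{Mo18a}. The use of Hellinger affinities goes back to Kakutani \cite{Ka48}. Finally, rank-one limits of proximal elements, expansion along their powers and real interpolation all feature in the proofs of Benoist's theorem in \cite{Be97,Qu05,BeQu16}.

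The article is arranged as follows. In \S\ref{se:tech} we state the technical theorem on equilibrium states, and in \S\ref{se:reduction} we deduce Theorem \ref{th:main} from it. Section \ref{se:review} records the algebraic facts which we quote. Steps (b) and (c) occupy \S\ref{se:gibbs} and \S\ref{se:proximal}, and in \S\ref{se:final} we carry out step (a) and finish the proof.

\section{Bernoulli equilibrium states and the main technical theorem}\label{se:tech}

Let $\Sigma_N:=\{1,\ldots,N\}^\N$ and let $\Sigma_N^*$ be the set of finite words, including the empty word. For $\iii=i_1\cdots i_n$ we put $|\iii|:=n$, $A_\iii:=A_{i_1}\cdots A_{i_n}$ and $p_\iii:=p_{i_1}\cdots p_{i_n}$. The first $n$ symbols of $x\in\Sigma_N$ form the word $x|_n$, and $[\iii]$ is the set of sequences beginning with $\iii$. The \emph{Bernoulli measure} $\mu_p$ is defined by $\mu_p([\iii])=p_\iii$. We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$ independent of the word $\iii$ and of any vector $v$ which appears, and $f\asymp g$ if $f\lesssim g\lesssim f$.

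The Euclidean norm of the $k^{\mathrm{th}}$ exterior power of $A$ is $\|A^{\wedge k}\|=\sigma_1(A)\cdots\sigma_k(A)$, with $\|A^{\wedge0}\|=1$. Given $\sA\in\GL_d(\R)^N$, by a \emph{potential} we shall mean a function of the form
\begin{equation}\label{eq:potential}
\Phi(\iii)=\prod_{k=1}^d\|A_\iii^{\wedge k}\|^{\beta_k},\qquad\beta_1,\ldots,\beta_d\geq0.
\end{equation}
Since $\Phi(\iii\jjj)\leq\Phi(\iii)\Phi(\jjj)$, we may define
\[P(\Phi):=\lim_{n\to\infty}\frac1n\log\sum_{|\iii|=n}\Phi(\iii),\qquad
\Lambda(\Phi,p):=\lim_{n\to\infty}\frac1n\sum_{|\iii|=n}p_\iii\log\Phi(\iii),\]
and each limit is also the infimum over $n\geq1$. With $h(p):=-\sum_ip_i\log p_i$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
h(p)+\Lambda(\Phi,p)\leq P(\Phi).
\end{equation}
We call $\mu_p$ an \emph{equilibrium state} of $\Phi$ if equality holds. (This agrees with the usual definition by the variational principle of \cite{CaFeHu08}, which we do not otherwise need.)

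By the subadditive ergodic theorem and the law of large numbers there are real numbers $\Lambda_0=0,\Lambda_1,\ldots,\Lambda_d$ such that for $\mu_p$-a.e.\ $x$
\begin{equation}\label{eq:typical}
\frac1n\log\|A_{x|_n}^{\wedge k}\|\to\Lambda_k\quad(0\leq k\leq d),\qquad\frac1n\log p_{x|_n}\to-h(p),
\end{equation}
and $\Lambda(\Phi,p)=\sum_k\beta_k\Lambda_k$.

\begin{theorem}[Morris--Sert]\label{th:tech}
Let $\sA\in\GL_d(\R)^N$ be irreducible and let $\Phi$ be a potential in which $\beta_k>0$ for some $k<d$. If some Bernoulli measure is an equilibrium state of $\Phi$, then there is an inner product on $\R^d$ for which every $A_i$ is a similitude.
\end{theorem}

Setting $\beta_k=\alpha_k-\alpha_{k+1}$ with $\alpha_{d+1}=0$ shows that this is exactly \cite[Theorem 5]{MoSe23}, which concerns the potentials $\prod_k\sigma_k(A_\iii)^{\alpha_k}$ with $\alpha_1\geq\cdots\geq\alpha_d\geq0$ and $\alpha_1>\alpha_d$.

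\section{Proof of Theorem \ref{th:main} conditional on Theorem \ref{th:tech}}\label{se:reduction}

For $0<s<d$ and $k=\lceil s\rceil$ define
\[\Phi^s_\sA(\iii):=\varphi^s(A_\iii)=\|A_\iii^{\wedge(k-1)}\|^{k-s}\,\|A_\iii^{\wedge k}\|^{s-k+1}.\]
Hypothesis (iv) forces $d\geq2$, and in that case $\Phi^s_\sA$ is a potential of the kind allowed in Theorem \ref{th:tech}.

\subsection{The dimension of self-affine measures}
The following is the familiar bound by the Lyapunov dimension \cite{JoPoSi07,Ro14}. We include the covering argument for completeness.

\begin{lemma}\label{le:dim}
Let $m$ be a self-affine measure with linear parts $\sA$ and probability vector $p$. If $0<s<d$ and $h(p)+\Lambda(\Phi_\sA^s,p)<0$, then $\udim m\leq s$.
\end{lemma}
\begin{proof}
By \cite[\S4]{Hu81} we have $m=\Pi_*\mu_p$, where $\Pi(x):=\lim_nT_{x_1}\cdots T_{x_n}0$. Put $r_\iii:=\sigma_{\lceil s\rceil}(A_\iii)$. The set $\Pi([\iii])$ lies in a box with sides $O(\sigma_1(A_\iii)),\ldots,O(\sigma_d(A_\iii))$, which can be cut into $O(\varphi^s(A_\iii)r_\iii^{-s})$ pieces of diameter less than $r_\iii$. Let
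\[\Omega_\iii:=\{x\in[\iii]\colon m(B_{r_\iii}(\Pi x))<r_\iii^s\}.\]
A piece which meets $\Pi(\Omega_\iii)$ has $m$-measure less than $r_\iii^s$, so $\mu_p(\Omega_\iii)\lesssim\varphi^s(A_\iii)$.

Choose $\varepsilon>0$ with $h(p)+\Lambda(\Phi^s_\sA,p)<-\varepsilon$, and call $\iii$ good if $\varphi^s(A_\iii)\leq e^{-\varepsilon|\iii|}p_\iii$. The sum of $\mu_p(\Omega_\iii)$ over good words is finite, and by \eqref{eq:typical} almost every $x$ has $x|_n$ good for all large $n$. By the Borel--Cantelli lemma, almost every $x$ therefore satisfies $m(B_r(\Pi x))\geq r^s$ for $r=r_{x|_n}$ and all large $n$. These radii tend to zero and the ratio of each to its predecessor is at least $\min_i\sigma_d(A_i)$, so the upper local dimension at $\Pi x$ is at most $s$.
\end{proof}

\subsection{Continuity properties}
We quote the following from \cite[Theorem 1.2]{FeSh14}.

\begin{theorem}[Feng--Shmerkin]\label{th:fs}
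For every $s\geq0$ the function $\sA\mapsto P(\sA;s)$ is continuous on $\GL_d(\R)^N$.
\end{theorem}

\begin{lemma}\label{le:open}
The set $\mathcal{U}$ is open.
\end{lemma}
\begin{proof}
Condition (i) is open. Since $P(\sA;0)=\log N>0$ and $P(\sA;d)=\log\sum_i|\det A_i|$, condition (ii) then amounts to the open condition $\sum_i|\det A_i|<1$. Condition (iii) is open because Grassmannians are compact. Suppose finally that an irreducible $\sA$ is a limit of tuples which fail (iv). Normalising the corresponding inner products and passing to a limit, we obtain a nonzero positive semidefinite matrix $Q$ with $A_i^\top QA_i=|\det A_i|^{2/d}Q$ for all $i$. The kernel of $Q$ is invariant under each $A_i$ and hence is zero, so $\sA$ also fails (iv).
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\sA\in\mathcal{U}$ and $s:=\dimaff\sA$. By Theorem \ref{th:tech} and \eqref{eq:jensen} we have $h(p)+\Lambda(\Phi^s_\sA,p)<P(\sA;s)=0$ for every $p$. The function
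\[(\sB,t,p)\mapsto h(p)+\Lambda(\Phi^t_\sB,p)\]
is an infimum of continuous functions, so it is negative on an open set. As the simplex of probability vectors is compact, there are $\kappa\in(0,s/2)$ and a neighbourhood $O\subset\mathcal{U}$ of $\sA$ such that it is negative at $(\sB,s-2\kappa,p)$ for all $\sB\in O$ and all $p$. Since $P(\sA;s-\kappa)>0$, Theorem \ref{th:fs} allows us to shrink $O$ so that $\dimaff\sB>s-\kappa$ on $O$. By Lemma \ref{le:dim}, every self-affine measure $m$ with linear parts $\sB\in O$ satisfies
\[\udim m\leq s-2\kappa\leq\dimaff\sB-\kappa.\]
Cover $\mathsf{K}$ by finitely many such neighbourhoods and take the least $\kappa$. \qed

\section{Review of Zariski closures}\label{se:review}

From now on $\sA$ is irreducible. Let $\Gamma:=\{A_\iii\colon\iii\in\Sigma_N^*\}$ and let $G$ be the Zariski closure of $\Gamma$ in $\GL_d(\R)$. Then $G$ is a group, and its Zariski-irreducible components are the cosets of a normal subgroup $G^o$ of finite index; see \cite[Chapter 6]{BeQu16} and \cite[\S1.2]{Bo91}. A subspace of $\wedge^k\R^d$ is $\Gamma$-invariant if and only if it is $G$-invariant. Since each coset of $G^o$ is irreducible and Zariski open in $G$, we have:
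\begin{itemize}
\item[($*$)] Let $Y$ be a coset of $G^o$. Given finitely many polynomials in the matrix entries, none identically zero on $Y$, there is an element of $\Gamma\cap Y$ at which all are nonzero. In particular $\Gamma$ meets $Y$.
\end{itemize}
We also use the following classical fact \cite[Chapter IV]{Ch55}; see also \cite{Se94}.

\begin{theorem}[Chevalley]
Over a field of characteristic zero, the tensor product of two finite-dimensional completely reducible representations of a group is completely reducible.
\end{theorem}

Thus $\wedge^k\R^d$ is a sum of $G$-irreducible subspaces. Each of these is spanned by the $G$-translates of any $G^o$-irreducible subspace which it contains, and the translates are $G^o$-irreducible because $G^o$ is normal. Hence:
\begin{itemize}
\item[($**$)] Each $\wedge^k\R^d$ is spanned by its $G^o$-irreducible subspaces.
\end{itemize}
We note that two $G^o$-irreducible subspaces which share a nonzero vector are equal.

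\section{The Gibbs inequality}\label{se:gibbs}

\subsection{Overview}
Fix a potential $\Phi$ for which $S:=\{k\colon\beta_k>0\}$ is nonempty, and write $P:=P(\Phi)$. A \emph{block} is a tuple $W=(W_k)_{k\in S}$ of $G^o$-irreducible subspaces $W_k\subseteq\wedge^k\R^d$. The group $G$ acts on blocks with finite orbits, which are called \emph{transitivity classes}. For a block $W$ and a class $\cW$ put
\[\Phi^W(\iii):=\prod_{k\in S}\big\|A_\iii^{\wedge k}|_{W_k}\big\|^{\beta_k},\qquad\Phi^\cW(\iii):=\max_{W\in\cW}\Phi^W(\iii)\leq\Phi(\iii).\]
In this section we prove:

\begin{proposition}\label{pr:gibbs}
If $\mu_p$ is an equilibrium state of $\Phi$, then every $p_i$ is positive and there is a transitivity class $\cW$ such that
\[\Phi^W(\iii)\asymp p_\iii e^{|\iii|P}\qquad\text{for every }W\in\cW.\]
\end{proposition}

We shall work with tuples $v=(v_k)_{k\in S}$ of nonzero vectors $v_k\in\wedge^k\R^d$. We write
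\[gv:=(g^{\wedge k}v_k)_{k\in S},\qquad F(v):=\prod_{k\in S}\|v_k\|^{\beta_k},\]
and $v\in W$ means that $v_k\in W_k$ for all $k$. Let $X_\cW$ be the set of $v$ which belong to a block of the class $\cW$. These sets are $G$-invariant and pairwise disjoint.

\subsection{Weights associated to a transitivity class}

\begin{lemma}\label{le:qm}
For each class $\cW$ there is a finite set $J\subset\Sigma_N^*$ such that for all $\iii\in\Sigma_N^*$ and $v\in X_\cW$
\[F(A_\iii v)\leq\Phi^\cW(\iii)F(v)\lesssim\sum_{\jjj\in J}F(A_{\iii\jjj}v).\]
\end{lemma}
\begin{proof}
The first inequality is clear. For the second, fix $W,W'\in\cW$ and a coset $Y$ of $G^o$ whose elements carry $W'$ to $W$. Consider pairs $(B,v)$ in which $v\in W'$ is a tuple of unit vectors and $B$ is a tuple of linear maps $B_k\colon W_k\to\wedge^k\R^d$ of norm one. The vectors $g^{\wedge k}v_k$ with $g\in Y$ span $W_k$, by irreducibility, so the polynomial $g\mapsto\|B_kg^{\wedge k}v_k\|^2$ is not identically zero on $Y$. By ($*$) there is a word $\jjj$ with $A_\jjj\in Y$ and
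\[\prod_{k\in S}\|B_kA_\jjj^{\wedge k}v_k\|^{\beta_k}>0.\]
This product is continuous in $(B,v)$, and these pairs form a compact set. Its sum over a suitable finite set $J$ of such words is therefore bounded away from zero. Taking $B_k$ to be the normalised restriction of $A_\iii^{\wedge k}$ to $W_k$ and using homogeneity in $v$, we get $\Phi^W(\iii)F(v)\lesssim\sum_{\jjj\in J}F(A_{\iii\jjj}v)$ for all $v\in W'$. Now take the union of the sets $J$ over the finitely many pairs $W,W'$.
\end{proof}

\begin{lemma}\label{le:psi}
For each class $\cW$ there is a function $\psi\colon X_\cW\to(0,\infty)$ such that $\psi(v)\asymp F(v)$ and $\sum_{i=1}^N\psi(A_iv)\leq e^P\psi(v)$.
\end{lemma}
\begin{proof}
For $t>P$ the sum $Z_t:=\sum_{\iii\in\Sigma_N^*}e^{-t|\iii|}\Phi^\cW(\iii)$ is finite. Define
\[\psi_t(v):=\frac1{Z_t}\sum_{\iii\in\Sigma_N^*}e^{-t|\iii|}F(A_\iii v),\]
so that $\sum_i\psi_t(A_iv)\leq e^t\psi_t(v)$. Multiplying the inequalities of Lemma \ref{le:qm} by $e^{-t|\iii|}/Z_t$ and summing over $\iii$ gives
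\[\psi_t(v)\leq F(v)\leq C\sum_{\jjj\in J}e^{t|\jjj|}\,\psi_t(v)\]
with $C$ independent of $t$ and $v$. Hence $\psi:=\liminf_{t\downarrow P}\psi_t$ has both properties.
\end{proof}

\subsection{Proof of Proposition \ref{pr:gibbs}}
For a class $\cW$ and $v\in X_\cW$ define
\begin{equation}\label{eq:q}
q_v(\iii):=e^{-|\iii|P}\frac{\psi(A_\iii v)}{\psi(v)}\asymp e^{-|\iii|P}\frac{F(A_\iii v)}{F(v)}.
\end{equation}
Then $q_v(\iii\jjj)=q_{A_\jjj v}(\iii)q_v(\jjj)$, and $\sum_{|\iii|=n}q_v(\iii)\leq1$ by Lemma \ref{le:psi}. We compare these weights with the Bernoulli weights through the Hellinger affinities
\[H_n(v):=\sum_{|\iii|=n}\sqrt{p_\iii q_v(\iii)},\qquad\theta_n(\cW):=\sup_{v\in X_\cW}H_n(v).\]
By the Cauchy--Schwarz inequality $\theta_n(\cW)\leq1$. Since $p_{\iii\jjj}=p_\iii p_\jjj$, we also have
\[H_{\ell+n}(v)=\sum_{|\jjj|=n}\sqrt{p_\jjj q_v(\jjj)}\,H_\ell(A_\jjj v)\leq\theta_\ell(\cW)H_n(v).\]
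Thus $H_n(v)$ is non-increasing in $n$, and $\theta_n(\cW)$ either tends to zero or equals $1$ for all $n$.

We claim that the second alternative holds for some class. By ($**$) each $\wedge^k\R^d$ has a basis of vectors lying in $G^o$-irreducible subspaces. Let $\mathcal{B}$ be the Cartesian product of these bases over $k\in S$. Every $v\in\mathcal{B}$ lies in some $X_\cW$, and $\Phi(\iii)\lesssim\max_{v\in\mathcal{B}}F(A_\iii v)$. By \eqref{eq:q} and Jensen's inequality,
\begin{align*}
\sum_{v\in\mathcal{B}}H_n(v)\gtrsim\sum_{|\iii|=n}\sqrt{p_\iii e^{-nP}\Phi(\iii)}
&\geq\exp\Bigg(\frac12\sum_{|\iii|=n,\ p_\iii>0}p_\iii\log\frac{e^{-nP}\Phi(\iii)}{p_\iii}\Bigg)\\
&\geq\exp\Big(\frac n2\big(h(p)+\Lambda(\Phi,p)-P\big)\Big)=1,
\end{align*}
with a constant independent of $n$. So $H_n(v)\not\to0$ for some $v\in\mathcal{B}$, and the claim follows.

Fix such a class $\cW$ and choose $v^n\in X_\cW$ with $H_n(v^n)>1-\frac1n$. For $\ell\leq n$,
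\[\sum_{|\iii|=\ell}\Big(\sqrt{p_\iii}-\sqrt{q_{v^n}(\iii)}\Big)^2\leq2-2H_\ell(v^n)\leq\frac2n,\]
so $q_{v^n}(\iii)\to p_\iii$ for every word $\iii$. Some block $W\in\cW$ contains $v^n$ for infinitely many $n$. For all $v\in W$, the definition of $\Phi^W$ together with \eqref{eq:q} and Lemma \ref{le:qm} gives
\[q_v(\iii)\lesssim e^{-|\iii|P}\Phi^W(\iii)\lesssim\sum_{\jjj\in J}q_v(\iii\jjj).\]
Putting $v=v^n$ and passing to the limit, we obtain $\Phi^W(\iii)\asymp p_\iii e^{|\iii|P}$. In particular every $p_i$ is positive. Finally, by ($*$) any other block in $\cW$ is $A_\jjj W$ for some fixed word $\jjj$, and the invertibility of $A_\jjj$ gives
\[\Phi^{A_\jjj W}(\iii)\asymp\Phi^W(\iii\jjj)\asymp p_\iii e^{|\iii|P}.\]
The proposition is proved. \qed

\section{The case of proximal irreducible representations}\label{se:proximal}

\subsection{Overview}
Let $\rho$ denote the spectral radius. A real linear map is \emph{proximal} if it has just one eigenvalue of maximal modulus, counted with algebraic multiplicity. This eigenvalue is necessarily real. The next result takes the place of Benoist's theorem.

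\begin{proposition}\label{pr:rigid}
Let $S$ be a finite set, and for each $k\in S$ let $\beta_k>0$ and let $\pi_k\colon\Gamma\to\GL(V_k)$ be an irreducible representation on a finite-dimensional real vector space. Suppose that
\[\xi(g):=\prod_{k\in S}\rho(\pi_k(g))^{\beta_k}\]
satisfies $\xi(gg')=\xi(g)\xi(g')$ for all $g,g'\in\Gamma$, and that there is $a\in\Gamma$ for which every $\pi_k(a)$ is proximal. Then every $V_k$ is one-dimensional.
\end{proposition}

\subsection{A lemma on exponential sums}

\begin{lemma}\label{le:sums}
For each $k$ in a finite set $S$ let $\beta_k>0$, and let $(f_k(n))_{n\geq0}$ be a real sequence which is a constant plus a finite complex linear combination of sequences $n^jz^n$, where $j\geq0$ is an integer and $0<|z|<1$. If $\prod_k|f_k(n)|^{\beta_k}$ is a nonzero constant, then every $f_k$ is constant.
\end{lemma}
\begin{proof}
Let $\mathscr{A}$ be the algebra of real sequences which are finite complex linear combinations of sequences $n^jz^n$ with $|z|=1$. Its elements grow at most polynomially. A nonzero element cannot tend to zero: after division by the highest power of $n$ which occurs, it takes the form $\sum_zc_zz^n+o(1)$, and the Ces\`aro means of its square then converge to $\sum_z|c_z|^2>0$.

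Each $f_k$ converges, and none of the limits is zero. Rescale so that all the limits equal $1$; the constant product then equals $1$ as well. Grouping terms according to $|z|$, we may write $f_k(n)=\phi_k(n,n)$, where
\[\phi_k(n,t):=1+\sum_{\tau\in R}a_{k,\tau}(n)e^{-\tau t}\qquad(t\in\R)\]
for some finite set $R\subset(0,\infty)$ and some $a_{k,\tau}\in\mathscr{A}$. Substituting into the power series of the logarithm gives
\begin{equation}\label{eq:expansion}
\sum_{k\in S}\beta_k\log\phi_k(n,t)=\sum_\tau b_\tau(n)e^{-\tau t}.
\end{equation}
Here $\tau$ runs over the additive semigroup generated by $R$, which has finitely many elements below any bound. Each $b_\tau$ is a polynomial in the sequences $a_{k,\tau'}$ and so belongs to $\mathscr{A}$. For fixed $n$ the expansion converges absolutely, and is valid, for all large $t$.

We claim that every $b_\tau$ is identically zero. If not, take the least $\tau$ with $b_\tau\neq0$ and put $t=n$. The left side of \eqref{eq:expansion} is then zero for all large $n$. Since $f_k(n)-1$ decays exponentially, replacing each logarithm by a Taylor polynomial of sufficiently high fixed degree introduces an error $o(e^{-\tau n})$. What remains is $b_\tau(n)e^{-\tau n}$ plus finitely many terms $c(n)e^{-\tau'n}$ with $c\in\mathscr{A}$ and $\tau'>\tau$. It follows that $b_\tau(n)\to0$, which is impossible. This proves the claim.

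Now fix $n$, and let $(t_0,\infty)$ be the largest interval of this form on which every $\phi_k(n,\cdot)$ is positive. The claim shows that
\[\prod_{k\in S}\phi_k(n,t)^{\beta_k}=1\]
for all large $t$, and hence, by real analyticity, for all $t>t_0$. If $t_0$ were finite then some $\phi_k(n,t_0)$ would vanish, and the product would tend to zero as $t\downarrow t_0$ because all the $\beta_k$ are positive. So $t_0=-\infty$. Each $\phi_k(n,\cdot)$ either is identically $1$ or tends to infinity as $t\to-\infty$, and the positivity of the $\beta_k$ excludes the latter. Therefore $f_k(n)=\phi_k(n,n)=1$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:rigid}}
Let $M_k$ be $\pi_k(a)$ divided by its leading eigenvalue. Then $M_k^n$ converges to a rank-one projection $E_k$, say $E_ky=\omega_k(y)e_k$ with $e_k\in V_k$ and $\omega_k\in V_k^*$. For every $g\in\Gamma$ and $n\geq1$ we have
\[\xi(g)=\frac{\xi(a^ng)}{\xi(a)^n}=\prod_{k\in S}\rho\big(M_k^n\pi_k(g)\big)^{\beta_k}.\]
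The spectral radius is continuous, and for a map of rank one it is the modulus of the trace. Letting $n\to\infty$ therefore gives
\begin{equation}\label{eq:coefficient}
\xi(g)=\prod_{k\in S}|\tr(E_k\pi_k(g))|^{\beta_k}=\prod_{k\in S}|\omega_k(\pi_k(g)e_k)|^{\beta_k}.
\end{equation}

Fix $b,c\in\Gamma$ and define $f_k(n):=\omega_k(\pi_k(b)M_k^n\pi_k(c)e_k)$. Since $M_k$ is invertible, its Jordan form shows that $f_k$ has the form required in Lemma \ref{le:sums} for all $n\geq0$. Applying \eqref{eq:coefficient} to $g=ba^nc$ and dividing by $\xi(a)^n$, we find that $\prod_k|f_k(n)|^{\beta_k}=\xi(b)\xi(c)>0$ for all $n\geq0$. By the lemma $f_k(0)=\lim_nf_k(n)$, which says that
\[\omega_k\big(\pi_k(b)(I-E_k)\pi_k(c)e_k\big)=0.\]
By irreducibility, as $b$ and $c$ vary the vectors $\pi_k(c)e_k$ span $V_k$ and the functionals $\omega_k\circ\pi_k(b)$ span $V_k^*$. Hence $I=E_k$, and so $\dim V_k=1$. \qed

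\section{Proof of Theorem \ref{th:tech}}\label{se:final}

Let $\mu_p$ be an equilibrium state of $\Phi$, and note that the hypothesis on the exponents $\beta_k$ implies $d\geq2$.

\subsection{Changing the potential}
For each word $\iii$ the sequence $L_k(\iii):=\log\|A_\iii^{\wedge k}\|$, $0\leq k\leq d$, is concave, since its increments $\log\sigma_k(A_\iii)$ are non-increasing. By \eqref{eq:typical} the sequence $\Lambda_k$ is concave too. Call $k\in\{1,\ldots,d-1\}$ a \emph{gap} if
\[\Lambda_{k-1}+\Lambda_{k+1}<2\Lambda_k.\]
Let $D$ be the set of gaps if there are any, and let $D:=\{1\}$ otherwise. We claim that we may assume that the set $S=\{k\colon\beta_k>0\}$ satisfies
\begin{equation}\label{eq:support}
S\subseteq D\cup\{d\},\qquad S\cap D\neq\emptyset.
\end{equation}

Indeed, suppose that $a<k<b$, where $a$ and $b$ are consecutive elements of $D\cup\{0,d\}$. Concavity and the absence of gaps strictly between $a$ and $b$ give, respectively,
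\[L_k\geq\frac{b-k}{b-a}L_a+\frac{k-a}{b-a}L_b,\qquad\Lambda_k=\frac{b-k}{b-a}\Lambda_a+\frac{k-a}{b-a}\Lambda_b.\]
In the sum $\log\Phi=\sum_k\beta_kL_k$, replace every such $L_k$ by this lower bound, recalling that $L_0=0$. The result is a potential $\Phi'\leq\Phi$ with $\Lambda(\Phi',p)=\Lambda(\Phi,p)$. By \eqref{eq:jensen},
\[P(\Phi')\leq P(\Phi)=h(p)+\Lambda(\Phi',p)\leq P(\Phi'),\]
so $\mu_p$ is an equilibrium state of $\Phi'$. Since $D$ is nonempty, at least one of $a$ and $b$ always lies in $D$. A positive $\beta_k$ with $k<d$ thus contributes a positive exponent at some point of $D$, and $\Phi'$ satisfies \eqref{eq:support}.

We replace $\Phi$ by $\Phi'$ and let $\cW$ be the class provided by Proposition \ref{pr:gibbs}.

\subsection{The case with no gap}
Here $\Lambda_1=\Lambda_d/d$ and $\Phi(\iii)=\|A_\iii\|^{\beta_1}|\det A_\iii|^{\beta_d}$ with $\beta_1>0$. The spaces $W_1$ with $W\in\cW$ span $\R^d$, by irreducibility, so
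\[\Phi(\iii)\asymp\Phi^\cW(\iii)\asymp p_\iii e^{|\iii|P}.\]
Put $\hat A_i:=|\det A_i|^{-1/d}A_i$. As the determinant is multiplicative, there are $c_1,\ldots,c_N>0$ such that
\[\|\hat A_{i_1}\cdots\hat A_{i_n}\|\asymp c_{i_1}\cdots c_{i_n}.\]
The left side is at least $1$, so taking $i_1=\cdots=i_n=i$ shows that $c_i\geq1$. Evaluating along a $\mu_p$-typical sequence gives $\sum_ip_i\log c_i=\Lambda_1-\Lambda_d/d=0$. Every $p_i$ is positive, so every $c_i$ equals $1$.

The matrices $\hat A_i$ therefore generate a bounded semigroup whose elements have determinant $\pm1$. Its closure is a compact subsemigroup of $\GL_d(\R)$, hence a compact group. Averaging an inner product over this group gives one for which every $A_i$ is a similitude, as required.

\subsection{The case with a gap}
We show that this case cannot occur. If $A_\iii$ preserves a block $W\in\cW$, then Proposition \ref{pr:gibbs} applied to the powers of $\iii$, together with Gelfand's formula, yields
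\begin{equation}\label{eq:spectral}
\prod_{k\in S}\rho\big(A_\iii^{\wedge k}|_{W_k}\big)^{\beta_k}=p_\iii e^{|\iii|P}.
\end{equation}

We first find a proximal element. Fix $x$ satisfying \eqref{eq:typical}. Let $\iii$ consist of $[G:G^o]$ copies of $x|_n$, and write $\ell:=|\iii|$ and $g:=A_\iii$. Then $g\in G^o$, so $g$ preserves every block. As $n\to\infty$, submultiplicativity and the equilibrium property give
\[\rho(g^{\wedge k})\leq e^{\ell\Lambda_k+o(\ell)}\quad(0\leq k\leq d),\qquad p_\iii e^{\ell P}=\exp\Big(\ell\sum_{k\in S}\beta_k\Lambda_k+o(\ell)\Big).\]
Comparing these with \eqref{eq:spectral}, we see that $\rho(g^{\wedge k}|_{W_k})=e^{\ell\Lambda_k+o(\ell)}$ for all $k\in S$ and $W\in\cW$. By \eqref{eq:support} every $k\in S\setminus\{d\}$ is a gap, so we may fix $n$ so large that
\begin{equation}\label{eq:dominant}
\rho\big(g^{\wedge k}|_{W_k}\big)^2>\rho\big(g^{\wedge(k-1)}\big)\rho\big(g^{\wedge(k+1)}\big)\qquad(k\in S\setminus\{d\},\ W\in\cW).
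\end{equation}

List the eigenvalues of $g$ as $z_1,\ldots,z_d$ in order of non-increasing modulus, and let $k\in S\setminus\{d\}$. Counted with multiplicity, the two largest moduli of eigenvalues of $g^{\wedge k}$ are
\[\rho_1=|z_1\cdots z_k|,\qquad\rho_2=|z_1\cdots z_{k-1}z_{k+1}|,\]
and the right side of \eqref{eq:dominant} equals $\rho_1\rho_2$. Hence $\rho_1\geq\rho(g^{\wedge k}|_{W_k})>\rho_2$. This shows that $g^{\wedge k}$ is proximal and that its leading eigenline lies in $W_k$ for \emph{every} $W\in\cW$. That line is $\wedge^kU_k$, where $U_k\subset\R^d$ is the $k$-dimensional $g$-invariant subspace corresponding to $z_1,\ldots,z_k$.

The $G$-translates of $W_k$ are $G^o$-irreducible and share a line, so they coincide. This is trivially also true for $k=d$. Thus $\cW$ consists of a single block $W$, each $W_k$ is an irreducible representation of $\Gamma$ on which $g$ is proximal, and \eqref{eq:spectral} holds for all words. The right side of \eqref{eq:spectral} is multiplicative, so by Proposition \ref{pr:rigid} every $W_k$ is a line.

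Finally take $k\in S\cap D$. The line $W_k=\wedge^kU_k$ is preserved by every $A_i^{\wedge k}$, so $U_k$ is preserved by every $A_i$. Since $0<k<d$ this contradicts the irreducibility of $\sA$. The proofs of Theorems \ref{th:tech} and \ref{th:main} are complete. \qed

\end{document}
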